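\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\newcommand{\EXP}[1]{\mathsf{E}\!\left[#1\right]}
\newcommand{\prob}[1]{\mathsf{Pr}\left(#1\right)}
\newcommand{\Ginf}{G^{\infty}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}

\begin{document}
\title{On Infinite Flow and Ergodicity Classes in Infinite Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For finitely many agents, balanced averaging with self-feedback converges under every communication schedule, and the infinite flow graph determines which agents agree. We determine when this remains true on an infinite network with independent identically distributed initial values. For every locally finite graph and every initial law with a finite moment of some order above one, we show that all reversible chains converge almost surely if and only if an explicit series converges. The ergodicity classes are then the finite components of the infinite flow graph and the union of its infinite components, where every agent learns the true mean. For bounded or Gaussian initial values, the criterion is subexponential growth of the network. On $\Z^d$, $d\ge2$, it is a finite moment of order $d$, and for directed balanced chains the exact order is $2d$. We also treat random chains that are balanced only in expectation, with applications to broadcast gossip and link failures.
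\end{abstract}

\textit{keywords:} Ergodicity classes, infinite flow, infinite networks, gossip, evolving sets, strong law of large numbers.

\section{Introduction}
Repeated local averaging is a basic mechanism in distributed estimation~\cite{Boyd,Aysal} and in models of opinion formation. For finitely many agents, its long-run behavior is well understood even when communication is very irregular. Touri and Nedi\'c~\cite{TN11,TN12} considered independent random chains with a positive common steady state in expectation and a feedback property. They proved that the dynamics converges almost surely, and that the groups of agents who reach agreement are the components of the infinite flow graph. No bound on the time between interactions is needed. The theory was extended in~\cite{TN14,HT,BM,PFT}, and it is closely tied to the decomposition-separation theorem~\cite{Sonin}.

Our objective is to find out when this picture survives in an infinite network, where the values of ever more distant agents keep arriving and no global Lyapunov function is finite. For arbitrary bounded initial values, even the constant lazy averaging rule on $\Z$ need not converge: it suffices to start from blocks of zeros and ones of rapidly growing lengths. We therefore take independent identically distributed (i.i.d.) initial values, as in estimation from noisy measurements, and we leave the schedule arbitrary.

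Several works are related to this problem. Averaging on general state spaces was studied in~\cite{TBN}. For edges activated by Poisson clocks of equal rate, almost sure convergence on $\Z$ follows from the work of H\"aggstr\"om~\cite{Hagg}. Gantert and Vilkas~\cite{GV} obtained mean square convergence on graphs of bounded degree, by an argument that does not depend on the order of the updates. It uses a bound of Gollin et al.~\cite{Tea} on the influence of distant agents. Elboim, Peres and Peretz~\cite{EPP25} proved almost sure convergence for Poisson clocks when the initial law has a moment of order above four; see~\cite{EPP24} for the DeGroot rule. These almost sure results concern time-homogeneous clocks. Schedules that are chosen after seeing the initial values lead to a different problem, studied in~\cite{HH}. To our knowledge, no criterion has been available for almost sure convergence under general exogenous schedules, which is the setting of the infinite flow theory.

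This paper makes three contributions. (1) We give a \emph{necessary and sufficient condition}, on the graph and the initial law, for the infinite flow theorem to hold for all reversible chains (Theorem~\ref{thm:main}). For bounded nonconstant initial values the condition is subexponential growth. (2) We extend the result to directed balanced chains, with the exact moment threshold on $\Z^d$ (Theorem~\ref{thm:directed}), and to locally random chains that are balanced in expectation (Theorem~\ref{thm:random}). (3) We prove a bound on the total variation of the rows of a backward product that \emph{does not depend on the number of agents} (Lemma~\ref{lem:length}). Earlier variation bounds, such as those in~\cite{Chazelle,Sonin}, rely on the number of agents or states being finite. Our bound is obtained from the evolving sets of Morris and Peres~\cite{MP}.

The paper is organized as follows. Section~\ref{sec:formulation} describes the model and constructs gossip schedules that fail. Section~\ref{sec:sets} develops the estimates on backward products, and Section~\ref{sec:slln} proves a strong law adapted to them. Section~\ref{sec:classes} contains the main results. Applications are given in Section~\ref{sec:applications} and closing remarks in Section~\ref{sec:conclusion}.

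\noindent{\bf Notation and Basic Terminology.}
The network $G=(V,E)$ is an infinite, connected, locally finite graph with a fixed vertex $o$. We write $|u|=\dist(o,u)$, and $B(i,r)$ is the ball of radius $r$ around $i$. The indicator vector of $S\subseteq V$ is $\one_S$, and $h(S)=\sum_{i\in S}h_i$ for a vector $h$. For a stochastic matrix $W$, the $i$th row is $W_i$, and $W_S=\sum_{i\in S,j\notin S}(W_{ij}+W_{ji})$ is the flow across the boundary of $S$. The initial values $\xi_u$, $u\in V$, are i.i.d.\ copies of an integrable random variable $\xi$ with mean $\mu$. We let $Z_n$ be a sum of $n$ independent copies of $\xi-\mu$, and we set
\[P_n(\e)=\prob{|Z_n|>\e n}.\]

\section{Problem Formulation and Motivation}\label{sec:formulation}
We first specify the chains and the property to be studied. We then show how this property can fail, which suggests the criterion.

\subsection{The Model and Basic Notions}
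We consider the dynamics
\begin{equation}\label{eq:dyn}
x(k+1)=W(k)x(k)\quad\mbox{for }k\ge t_0,\qquad x_u(t_0)=\xi_u\quad\mbox{for }u\in V,
\end{equation}
where the chain $\{W(k)\}$ of stochastic matrices is independent of the initial values. We let $\cW$ be the $\sigma$-field generated by the chain.

\begin{definition}\label{def:adm}
A chain of independent random matrices is \emph{admissible} if
\begin{enumerate}[(a)]
\item $W_{ij}(k)=0$ unless $i=j$ or $\{i,j\}\in E$;
\item there is $\g\in(0,\frac12]$ such that $W_{ii}(k)\ge\g$ for all $i$ and $k$;
\item there is a vector $\pi$, with $1\le\pi_i\le\Lambda<\infty$ for all $i$, such that $\pi^T\EXP{W(k)}=\pi^T$ for all $k$.
\end{enumerate}
A deterministic admissible chain is \emph{balanced}. A balanced chain is \emph{reversible} if $\pi_iW_{ij}(k)=\pi_jW_{ji}(k)$ for all $i,j,k$.
\end{definition}

In a \emph{gossip chain}, each step replaces the values at the two ends of one edge by their average. A deterministic gossip chain is reversible. By conditioning on $\cW$, our convergence results for balanced or reversible chains extend to all random chains whose sample paths are of that type, \emph{with arbitrary dependence over time}. For chains that are balanced only in expectation, we use one more notion.

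\begin{definition}\label{def:local}
An admissible chain is \emph{locally random} if there is $b\ge1$ with the following property. For each $k$, there is a deterministic partition of $V$ into cells such that the groups of rows of $W(k)$ indexed by the cells are independent, and at most $b$ rows in each cell differ from the rows of the identity matrix.
\end{definition}

This covers asynchronous updates (one cell) and synchronous updates with independent rows (singleton cells). Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $\g$, $\Lambda$ and $b$.

Following~\cite{TN12}, the \emph{infinite flow graph} $\Ginf$ of a sample path of the chain has vertex set $V$, and its edges are the pairs $\{i,j\}$ with $\sum_k(W_{ij}(k)+W_{ji}(k))=\infty$. We adapt a term from~\cite{TN14} to our setting.

\begin{definition}\label{def:stable}
A chain is \emph{infinite flow stable} for the law of $\xi$ if, for every $t_0$, the following holds almost surely: $\lim_k x_i(k)$ exists for every $i$, it is constant on each component of $\Ginf$, and it equals $\mu$ on each infinite component.
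\end{definition}

For a fixed sample path of the chain, we write $i\leftrightarrow j$ if $x_i(k)-x_j(k)\to0$ almost surely for every $t_0$. The classes of this relation are the \emph{ergodicity classes}.

Our hypotheses are preserved by time shifts. In the proofs we therefore take $t_0=0$ unless stated otherwise, and we take $\mu=0$. We write $\Phi(k)=W(k-1)\cdots W(0)$, with $\Phi(0)=I$. Every row and column of $\Phi(k)$ has finite support.

\subsection{Gossip on an Infinite Network}
The condition that governs the problem is
\begin{equation}\label{eq:series}
\sum_{u\ne o}\frac{P_{|u|}(\e)}{|u|}<\infty\qquad\mbox{for every }\e>0.
\end{equation}
To see where it comes from, divide the agents at distance about $n$ from $o$ into groups of size $n$. A schedule can deliver a fixed fraction of the average of each group to $o$, and~\eqref{eq:series} counts the groups whose average is misleading. To make this precise, we need two elementary comparisons.

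\begin{lemma}\label{lem:tails}
Let $\e>0$, $M\ge1$ and $\e'=\e/(2M+2)$. For all sufficiently large $n$:
\begin{enumerate}[(a)]
\item $P_n(\e)/n\le(2M+2)P_r(\e')/r$ for all integers $1\le r\le Mn$;
\item $\prob{|\xi-\mu|>2\e n}\le 2P_n(\e)/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $N$ be the least multiple of $r$ with $N\ge n$, so that $N\le(M+1)n$. By the law of large numbers in $L^1$, for large $n$ we have $\prob{|Z_N-Z_n|\le\e n/2}\ge\frac12$, uniformly in $r$. Hence $P_n(\e)\le2\prob{|Z_N|>\e'N}$. Splitting $Z_N$ into $N/r$ sums of length $r$ bounds the right-hand side by $2(N/r)P_r(\e')$.

(b) For $l\le n$, consider the event that the $l$th summand is the only one exceeding $2\e n$ in absolute value, while the sum of the others is at most $\e n$ in absolute value. These $n$ events are disjoint, and each implies $|Z_n|>\e n$. Since $\xi$ is integrable, each has probability at least $\frac12\prob{|\xi|>2\e n}$ for large $n$.
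\end{proof}

\begin{theorem}\label{thm:failure}
If~\eqref{eq:series} fails, then there is a deterministic gossip chain with $\Ginf=G$ for which $\limsup_k|x_o(k)-\mu|>0$ almost surely.
\end{theorem}
\begin{proof}
Let $A_n=\{u:2n<|u|\le4n\}$, and note that $|A_n|\ge 2n$. We apply Lemma~\ref{lem:tails}(a) with $M=1$, with $|u|$ in place of $n$, and with $n$ in place of $r$. It gives $\e>0$ such that
\begin{equation}\label{eq:div}
\sum_n\frac{|A_n|}{n}P_n(\e)=\infty,
\end{equation}
where $n$ runs over the powers of two. The sum still diverges along one of the sequences $4^j$ and $2\cdot4^j$. We restrict $n$ to that sequence, and we discard finitely many terms so that $P_n(\e/4)\le\frac12$. The annuli $\{n<|u|\le4n\}$ are then disjoint.

Fix a shortest-path spanning tree of $G$ rooted at $o$. Let $F_n$ consist of $A_n$ and all ancestors of its vertices at depth greater than $n$. This is a forest in which each tree has more than $n$ vertices. List $F_n$ tree by tree in depth-first preorder, and cut the list into groups of $n$ consecutive vertices, ignoring the remainder. There are at least $|A_n|/(2n)$ groups, and each meets at most two trees.

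For a group, let $K$ be the set of its vertices and all their ancestors. A vertex of $K$ outside the group is an ancestor of the first vertex of the group, or of the root of its second tree. So $K$ is connected, contains $o$, and has at most $7n$ vertices. It contains no vertex of a later group.

The schedule treats the groups in order, by increasing $n$. For the $j$th group, it gossips cyclically on the edges within $K$. These products converge to exact averaging on $K$, and we stop when the row of $o$ is within $2^{-j}$ of the uniform vector on $K$ in $\ell_1$. After the last group for a given $n$, the schedule uses each edge within $B(o,4n)$ once. Thus $\Ginf=G$, and each group is untouched before its turn.

After the turn of the $j$th group, the value at $o$ is $(Z+Y)/|K|$, up to an error of $L^1$-norm at most $2^{-j}\EXP{|\xi|}$. These errors tend to zero almost surely. Here $Z$ is the sum of the initial values of the group, and $Y$ depends only on initial values outside this group and the later ones. Condition on all of the latter values. If $|Y|\le\e n/2$, then $|Z|>\e n$ implies $|Z+Y|>\e n/4$. If $|Y|>\e n/2$, then $|Z|\le\e n/4$ implies the same. In both cases this event has conditional probability at least $P_n(\e)/2$. By~\eqref{eq:div} and the conditional Borel--Cantelli lemma, it occurs infinitely often. Hence $\limsup_k|x_o(k)|\ge\e/28$ almost surely.
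\end{proof}

A general schedule may reuse the same agents indefinitely and present many more combinations of their values to $o$. The next two sections provide the tools for showing that this freedom does not help.

\section{Evolving Sets of a Chain}\label{sec:sets}
In this section the chain is admissible. For a finite set $S$, a matrix $W$ of the chain, and an independent uniform variable $U$ on $(0,1]$, let
\[S'=\{i:(W\one_S)_i\ge U\}.\]
This is the evolving set step of~\cite{MP}. Given $W$ and $S$, a vertex $i$ lies in $S'$ with probability $(W\one_S)_i$. It changes its membership with probability
\[p_i=|(W\one_S)_i-\one_S(i)|,\qquad\mbox{and}\qquad\sum_ip_i=W_S.\]
Starting from $S_0=\{u\}$ and using $W(k)$ with a new uniform variable at step $k$, we obtain finite sets $S_k$. By induction,
\begin{equation}\label{eq:dual}
\prob{i\in S_k\mid\cW}=\Phi_{iu}(k).
\end{equation}
By independence and Definition~\ref{def:adm}(c), $\pi(S_k)$ is a martingale. Self-feedback enters through the following inequality.

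\begin{lemma}\label{lem:basic}
Let $0\le h_i\le1$ for all $i$, and let $\Delta=h(S')-h(S)$. Then
\[\EXP{e^{-\Delta}\mid W,S}\ge1-\EXP{\Delta\mid W,S}+\frac\g3\sum_ip_ih_i^2.\]
\end{lemma}
\begin{proof}
The function $\psi(s)=e^{-s}-1+s$ is nonnegative and convex with $\psi(0)=0$, so it is superadditive on each half-line. Also, $\psi(s)\ge s^2/3$ for $|s|\le1$. If $U\le\g$, then $S'\supseteq S$, and if $U>1-\g$, then $S'\subseteq S$. In either case, $\psi(\Delta)\ge\frac13\sum_{i\in S\triangle S'}h_i^2$. A vertex $i$ changes its membership in one of these two cases with probability at least $\min(\g,p_i)\ge\g p_i$. Taking expectations gives the claim.
\end{proof}

For $L\ge\Lambda$, let $\tau$ be the first time $k$ with $\pi(S_k)>L$. The next lemma relates the evolving sets to the infinite flow graph.

\begin{lemma}\label{lem:flow}
We have
\begin{equation}\label{eq:flow}
\prob{\tau<\infty}\le\frac\Lambda L,\qquad
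\EXP{\sum_{k<\tau}|S_k\triangle S_{k+1}|}=\EXP{\sum_{k<\tau}W_{S_k}(k)}\le CL.
\end{equation}
Almost surely, $\lim_k\Phi_{iu}(k)$ exists for all $i$ and $u$. As a function of $i$, the limit is constant on each component of $\Ginf$ and zero on each infinite component.
\end{lemma}
\begin{proof}
The first bound is the maximal inequality for the martingale $\pi(S_k)$. Lemma~\ref{lem:basic} with $h=\pi/L$, averaged over $W(k)$, gives
\[\EXP{e^{-\pi(S_{k+1})/L}}-\EXP{e^{-\pi(S_k)/L}}\ge\frac{\g}{3L^2}\EXP{e^{-\pi(S_k)/L}\,W_{S_k}(k)}.\]
The left-hand sides sum to at most $1-e^{-\pi_u/L}\le\Lambda/L$. For $k<\tau$, the exponential on the right is at least $1/e$. This proves~\eqref{eq:flow}.

Letting $L\to\infty$, we see that almost surely $S_k$ is eventually equal to a finite set $S_\infty$, and that $\sum_kW_{S_\infty}(k)<\infty$. So $S_\infty$ is a union of finite components of $\Ginf$. By~\eqref{eq:dual}, $\Phi_{iu}(k)\to\prob{i\in S_\infty\mid\cW}$, which has the stated properties.
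\end{proof}

We now come to the central estimate. It limits how far the \emph{entire} row of an agent can move while one given entry of that row is not small. Define
\[\ell_u(\delta)=\sum_{k\ge0}\ \sum_{i:\,\Phi_{iu}(k)\ge\delta}\|\Phi_i(k+1)-\Phi_i(k)\|_1.\]

\begin{lemma}\label{lem:length}(Length Lemma)
For all $u\in V$, $\delta\in(0,1]$ and $L\ge\Lambda$,
\[\prob{\ell_u(\delta)>L^3}\le\frac{C}{\delta L}.\]
In particular, $\ell_u(\delta)$ is almost surely finite, and $\ell_u(\delta)\le C\delta^{-3}$ for a balanced chain.
\end{lemma}
\begin{proof}
Let $R_k=S_k$ for $k<\tau$ and $R_k=\emptyset$ for $k\ge\tau$. For each $v\in V$, let $T^v_k$ be the evolving set started from $\{v\}$, driven by the same chain and by a second, independent sequence of uniform variables. Given $\cW$, these sets are independent of $\{R_k\}$. Since $\Phi(k)$ is stochastic, \eqref{eq:dual} gives
\begin{equation}\label{eq:unit}
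\sum_v\prob{j\in T^v_k\mid\cW}=1\qquad\mbox{for all $j$ and $k$}.
\end{equation}
With $\varphi(A)=1-e^{-\pi(A)/L}$, define the potential
\[\Psi_k=\sum_v\EXP{\varphi(R_k\cap T^v_k)}.\]
The sum has finitely many nonzero terms, $\Psi_k\ge0$, and $\Psi_0\le\Lambda/L$. We pass from $k$ to $k+1$ in two steps.

\noindent\underline{Updating $T^v$}:
We apply Lemma~\ref{lem:basic} to $T=T^v_k$ with $h_i=\pi_i\one_{R_k}(i)/L$. Write $\bar W=\EXP{W(k)}$. Given $R_k$ and $T$, the mean of $\Delta$ is
\[\frac1L\sum_{j\in T}\Big(\sum_{i\in R_k}\pi_i\bar W_{ij}-\pi_j\one_{R_k}(j)\Big)\le\frac\Lambda L\sum_{j\in T\setminus R_k}\ \sum_{i\in R_k}\bar W_{ij},\]
because the terms with $j\in R_k$ are nonpositive by Definition~\ref{def:adm}(c). The change in $\varphi$ is $e^{-h(T)}(1-e^{-\Delta})$, and $0\le h(T)\le1$. Therefore,
\begin{align*}
&\EXP{\varphi(R_k\cap T^v_{k+1})-\varphi(R_k\cap T^v_k)}\\
&\qquad\le\frac\Lambda L\,\EXP{\sum_{j\in T^v_k\setminus R_k}\sum_{i\in R_k}W_{ij}(k)}-\frac{\g}{9L^2}\,\EXP{\sum_{i\in R_k}p^v_i},
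\end{align*}
where $p^v_i=|(W(k)\one_{T^v_k})_i-\one_{T^v_k}(i)|$. By~\eqref{eq:unit}, the first terms on the right sum over $v$ to at most $\frac\Lambda L\EXP{W_{R_k}(k)}$. For the second terms, Jensen's inequality and~\eqref{eq:dual} give
\[\sum_v\EXP{p^v_i\mid\cW}\ge\|\Phi_i(k+1)-\Phi_i(k)\|_1.\]

\noindent\underline{Updating $R$}:
Replacing $R_k$ by $R_{k+1}$ increases $\varphi(R_k\cap T^v_{k+1})$ by at most $\frac\Lambda L|(R_{k+1}\setminus R_k)\cap T^v_{k+1}|$. By~\eqref{eq:unit}, the expected sum of these increases over $v$ is at most $\frac\Lambda L\EXP{|R_{k+1}\setminus R_k|}\le\frac\Lambda L\EXP{W_{R_k}(k)}$.

\noindent\underline{Summation}:
The two steps together yield
\[\Psi_{k+1}-\Psi_k\le\frac{2\Lambda}{L}\EXP{W_{R_k}(k)}-\frac{\g}{9L^2}\EXP{\sum_{i\in R_k}\|\Phi_i(k+1)-\Phi_i(k)\|_1}.\]
Summing over $k$ and using~\eqref{eq:flow}, we obtain $\EXP{Y}\le CL^2$ for
\[Y=\sum_k\sum_i\prob{i\in R_k\mid\cW}\|\Phi_i(k+1)-\Phi_i(k)\|_1.\]
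Let $q=\prob{\tau<\infty\mid\cW}$. Then $\EXP{q}\le\Lambda/L$ and $\prob{i\in R_k\mid\cW}\ge\Phi_{iu}(k)-q$. So $q\le\delta/2$ implies $\ell_u(\delta)\le2Y/\delta$. Markov's inequality for $q$ and for $Y$ gives the tail bound. For a deterministic chain, we choose $L$ of order $1/\delta$ so that the tail bound is less than one.
\end{proof}

The Length Lemma concerns one agent $u$ at a time, so we also need to know which agents can have a large influence. For gossip chains, the bound $1/(D+1)$ in part (a) below is due to Gollin et al.~\cite{Tea}. Our potential is an analogue of their multiplicative set function.

\begin{lemma}\label{lem:influence}
Let $D=\dist(i,u)\ge1$ and $I_{iu}=\sup_k\Phi_{iu}(k)$.
\begin{enumerate}[(a)]
\item For a reversible chain, $I_{iu}\le C/D$.
\item For a balanced chain, $I_{iu}\le C/\sqrt D$.
\item For a locally random chain and $\delta\in(0,1]$, $\prob{I_{iu}>\delta}\le C\exp(-c(\delta^5D)^{1/4})$.
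\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $a=3/\g$, $g_j=a/(a\Lambda+\dist(i,j))$ and $h_j=\pi_jg_j\le1$. For adjacent $j$ and $l$, we have $g_j-g_l\le g_j^2/a$. By reversibility,
\[\EXP{\Delta\mid S}=\sum_{l\in S,\,j\notin S}\pi_jW_{jl}(g_j-g_l)\le\frac1a\sum_{j\notin S}\pi_jp_jg_j^2\le\frac\g3\sum_jp_jh_j^2.\]
By Lemma~\ref{lem:basic}, $1-e^{-h(S_k)}$ is a supermartingale. Since $h_i\ge1/\Lambda$, relation~\eqref{eq:dual} gives $(1-e^{-1/\Lambda})\Phi_{iu}(k)\le h_u\le a\Lambda/D$.

(b) The set $S_k$ must change at least $D$ times before it contains $i$. By~\eqref{eq:dual} and~\eqref{eq:flow}, $I_{iu}\le\Lambda/L+CL/D$. Take $L=\Lambda\sqrt D$.

(c) Let $y(k)\in[0,1]^V$ be column $u$ of $\Phi(k)$, and define
\[\begin{gathered}
f_j(k)=y_j(k)+y_j(k)^2,\qquad E_k=\sum_{j,l}W_{jl}(k)(y_j(k)-y_l(k))^2,\\
Q_k=\pi^Tf(k)+\frac\g2\sum_{t<k}E_t.
\end{gathered}\]
The variance of $y$ under the row $W_j$ is at least $\g\sum_lW_{jl}(y_j-y_l)^2$. Hence $Q_{k+1}-Q_k\le X-\g E_k/2$, where $X=\pi^T(W(k)-I)f(k)$ has conditional mean zero given the past. Let $X^B$ and $E^B$ be the contributions to $X$ and $E_k$ of the rows in a cell $B$. Only finitely many cells contribute. We have $|X^B|\le3\Lambda b$ and, by the Cauchy--Schwarz inequality, $(X^B)^2\le9\Lambda^2bE^B$. So, for $\theta=\g/(18\Lambda^2b)$,
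\[\exp\big(\theta(X^B-\g E^B/2)\big)\le\exp\big(\theta X^B-(\theta X^B)^2\big)\le1+\theta X^B.\]
The cells are independent, so the conditional mean of the product of these factors is at most $\exp(\theta\,\EXP{X\mid y(k)})=1$. Thus $e^{\theta Q_k}$ is a supermartingale, and
\begin{equation}\label{eq:Q}
\prob{\sup\nolimits_kQ_k>s}\le Ce^{-\theta s}.
\end{equation}

Now suppose that $\sup_kQ_k\le s$, where $s\ge1$. At any time, at most $n=\lceil2s/\delta\rceil$ entries of $y$ are at least $\delta/2$. Let $\eta=\delta/(6n+6)$. We divide time into epochs. At the start of an epoch, choose an interval $(\alpha,\alpha+3\eta)\subset[\delta/2,\delta]$ that contains no entry of $y$, and let $H$ be the set of the at most $n$ agents above it. The epoch lasts as long as $y\ge\alpha+2\eta$ on $H$ and $y\le\alpha+\eta$ outside $H$. The next epoch starts at the first violation.

During an epoch, values in $H$ and values outside $H$ differ by at least $\eta$. So step $k$ raises the maximum outside $H$ by at most $E_k/\eta$, and it lowers the minimum on $H$ by at most the same amount. Each completed epoch therefore contributes at least $\eta^2$ to $\sum_kE_k\le2s/\g$. An agent with $y_j(k)\ge\delta$ belongs to the current set $H$. Consequently, at most
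\[n\Big(1+\frac{2s}{\g\eta^2}\Big)\le Cs^4\delta^{-5}\]
agents ever reach the level $\delta$. On the other hand, $y_j(k+1)\ge\delta$ requires $y_l(k)\ge\delta$ for $l=j$ or for a neighbor $l$ of $j$. So, if $I_{iu}>\delta$, then these agents contain a path from $u$ to $i$, and $D<Cs^4\delta^{-5}$. The claim follows from~\eqref{eq:Q}.
\end{proof}

\section{A Strong Law for Weights of Bounded Length}\label{sec:slln}
The value $x_i(k)$ is a weighted average of the initial values, with weights $\Phi_i(k)$. In this section we prove a strong law that uses only the kind of information obtained above.

Let $w$ be a finitely supported stochastic vector with $\|w\|_\infty\le1/n$. Then $w$ is a convex combination of vectors $\one_J/n$ with $|J|=n$. So, writing $w^T\xi=\sum_uw_u\xi_u$ and assuming $\mu=0$, we have
\begin{equation}\label{eq:convex}
\EXP{(|w^T\xi|-\e)_+}\le\EXP{(|Z_n|/n-\e)_+}\qquad\mbox{for all }\e\ge0.
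\end{equation}

\begin{lemma}\label{lem:slln}
Suppose that $\EXP{|\xi|^p}<\infty$ for some $p\in(1,2]$. Let $r_u$, $u\in V$, be positive integers such that $N(n)=|\{u:r_u\le n\}|$ is finite for all $n$, and
\begin{equation}\label{eq:rseries}
\sum_uP_{r_u}(\e)/r_u<\infty\qquad\mbox{for every }\e>0.
\end{equation}
Let $\{w(k)\}$ be deterministic, finitely supported stochastic vectors. Suppose that for some constants $M,K\ge1$:
\begin{enumerate}[(i)]
\item $w_u(k)\le M/r_u$ for all $u$ and $k$, and $w_u(k)\to0$ for each $u$;
\item for all large $n$,
\[\ell(n):=\sum_{k:\,\|w(k)\|_\infty\ge1/n}\|w(k+1)-w(k)\|_1\le(nN(Mn))^K.\]
\end{enumerate}
Then $w(k)^T\xi\to\mu$ almost surely.
\end{lemma}
\begin{proof}
By (i), $\|w(k)\|_\infty\to0$. Fix $\e>0$. Below, $n$ is a large power of two, and $C_\e$ denotes constants that do not depend on $n$. Let $A=4n+\ell(4n)$ and $\kappa=(p+1)/(p-1)$.

\noindent\underline{Tail bounds}:
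Summing Lemma~\ref{lem:tails}(a) over the agents with $r_u\le4Mn$ and using~\eqref{eq:rseries}, we get $N(4Mn)P_n(\e)\le C_\e n$. The von Bahr--Esseen inequality $\EXP{|Z_n|^p}\le2n\EXP{|\xi|^p}$ of~\cite{vBE} gives $P_n(\e)\le C_\e n^{1-p}$. If $P_n(\e)>0$, then (ii) and these two bounds yield $A\le C_\e(n^2/P_n(\e))^K\le C_\e P_n(\e)^{-K\kappa}$. So in all cases
\begin{equation}\label{eq:PA}
P_n(\e)\le C_\e A^{-1/(K\kappa)}.
\end{equation}
By Lemma~\ref{lem:tails}(b) and~\eqref{eq:rseries}, almost surely only finitely many $u$ satisfy $M|\xi_u|/r_u>\e$. Together with (i), this shows that almost surely
\begin{equation}\label{eq:small}
\max_uw_u(k)|\xi_u|\le\e\qquad\mbox{for all large }k.
\end{equation}

\noindent\underline{Reduction to few times}:
Let $J_n=\{k:\frac1{2n}<\|w(k)\|_\infty\le\frac1n\}$ and $\eta=A^{-2/(p-1)}\le\frac1{4n}$. We cover $J_n$ by disjoint runs of consecutive times. A run starts at the first time $s\in J_n$ that is not yet covered, and it consists of all $k\ge s$ with
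\[\sum_{t=s}^{k-1}\|w(t+1)-w(t)\|_1\le\eta.\]
Throughout a run, $\|w(k)\|_\infty\ge\frac1{4n}$. Hence the run is finite, and the steps taken from its times contribute more than $\eta$ to $\ell(4n)$. So there are at most $A/\eta=A^\kappa$ runs.

By Minkowski's inequality, the total variation of $w(k)^T\xi$ within one run has $L^p$-norm at most $\eta\,\EXP{|\xi|^p}^{1/p}$. The probability that it exceeds $\e$ in some run is therefore at most $C_\e A\eta^{p-1}=C_\e/A$.

\noindent\underline{The start of a run}:
Let $w=w(s)$ for a starting time $s$, and list the terms $w_u\xi_u$ in any fixed order. By~\eqref{eq:convex}, H\"older's inequality and~\eqref{eq:PA},
\[\EXP{(|w^T\xi|-\e)_+}\le\EXP{|\xi|^p}^{1/p}P_n(\e)^{1-1/p}\le C_\e A^{-\sigma},\qquad\sigma=\frac{p-1}{pK\kappa}.\]
By Jensen's inequality, the same bound holds for the sum over any final segment of the list. Doob's maximal inequality then shows that the partial sums of such a segment leave $[-2\e,2\e]$ with probability at most $C_\e A^{-\sigma}$.

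We now use the stopping argument of Hoffmann-J{\o}rgensen~\cite{HJ}. Add the terms in order, and restart the sum from zero each time it leaves $[-2\e,2\e]$. If all terms are at most $\e$ in absolute value and $|w^T\xi|>3m\e$, then there are at least $m$ restarts. By independence, this has probability at most $(C_\e A^{-\sigma})^m$. Choose $m=\lceil(\kappa+1)/\sigma\rceil$, which does not depend on $\e$. The probability that this happens at the start of some run is then at most $C_\e/A$.

Since $A\ge n$, both bounds $C_\e/A$ are summable over the powers of two. Each $J_n$ is finite, so the Borel--Cantelli lemma and~\eqref{eq:small} give $\limsup_k|w(k)^T\xi|\le(3m+1)\e$ almost surely. Letting $\e\to0$ completes the proof.
\end{proof}

\section{Stability and Ergodicity Classes}\label{sec:classes}
We begin with the finite components of $\Ginf$, which require no assumption on the growth of $G$ or on higher moments.

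\begin{lemma}\label{lem:finite}
For an admissible chain, almost surely the values in each finite component of $\Ginf$ converge to a common limit. If $\xi$ is not constant, then for almost every sample path of the chain, each finite component is an ergodicity class.
\end{lemma}
\begin{proof}
We condition on a sample path for which the almost sure conclusions of Lemmas~\ref{lem:flow} and~\ref{lem:length} hold for every starting time. Let $S$ be a finite component. Its boundary in $G$ has finitely many edges, so $\sum_{k\ge t}W_S(k)\le\frac14$ for some $t$. Let $z(k)=W(k-1)\cdots W(t)\one_S$. Step $k$ lowers the minimum of $z$ on $S$ by at most $W_S(k)$, and raises its maximum outside $S$ by at most $W_S(k)$. Hence, for $k\ge t$,
\begin{equation}\label{eq:z}
z_i(k)\ge\tfrac34\quad\mbox{for }i\in S,\qquad z_j(k)\le\tfrac14\quad\mbox{for }j\notin S.
\end{equation}
Let $F$ be the union of the supports of the rows $\Phi_l(t)$, $l\in S$. For $i\in S$ and $k\ge t$, the row $\Phi_i(k)$ gives mass at least $\frac34$ to the finite set $F$. By the Length Lemma,
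\[\sum_{k\ge t}\|\Phi_i(k+1)-\Phi_i(k)\|_1\le\sum_{u\in F}\ell_u\Big(\frac{1}{2|F|}\Big)<\infty.\]
So $\sum_k|x_i(k+1)-x_i(k)|$ has finite expectation, and $x_i(k)$ converges almost surely and in $L^1$. By Lemma~\ref{lem:flow}, the rows $\Phi_i(k)$, $i\in S$, have the same $\ell_1$-limit. Hence the limits of the values agree.

Now let $i\in S$ and $j\notin S$, and start~\eqref{eq:dyn} at $t_0=t$. By~\eqref{eq:z}, for each $k$ there is $u\in S$ such that $\xi_u$ has coefficient at least $1/(2|S|)$ in $x_i(k)-x_j(k)$. Conditioning on the other initial values, we obtain
\[\prob{|x_i(k)-x_j(k)|\le\e}\le\sup_a\prob{|\xi-a|\le2|S|\e},\]
which is less than one for small $\e$. Thus $i\not\leftrightarrow j$.
\end{proof}

It follows that, for an infinite flow stable admissible chain and nonconstant $\xi$, \emph{the ergodicity classes are the finite components of $\Ginf$ and the union of all its infinite components}, if there are any.

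It remains to consider an agent $i$ in an infinite component. For a balanced chain, Lemmas~\ref{lem:flow} and~\ref{lem:influence}(b) give $\|\Phi_i(k)\|_\infty\to0$. By~\eqref{eq:convex}, $x_i(k)\to\mu$ in $L^1$ on every graph, which extends the argument of~\cite{GV}. In particular, the sequence $x_o(k)$ in Theorem~\ref{thm:failure} almost surely has no limit at all. Our main result shows that, under a mild moment assumption, that theorem describes the only obstruction for reversible chains.

\begin{theorem}\label{thm:main}(Infinite Flow Theorem for Infinite Networks)
Let $G$ be any infinite, connected, locally finite graph, and let $\EXP{|\xi|^p}<\infty$ for some $p>1$. The following statements are equivalent:
\begin{enumerate}[(a)]
\item $\sum_{u\ne o}P_{|u|}(\e)/|u|<\infty$ for every $\e>0$.
\item Every reversible chain on $G$ is infinite flow stable.
\item For every deterministic gossip chain with $\Ginf=G$, we have $x_o(k)\to\mu$ almost surely.
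\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (b) implies (c), and (c) implies (a) by Theorem~\ref{thm:failure}. Assume (a). In view of Lemma~\ref{lem:finite}, let $i$ belong to an infinite component of $\Ginf$. We apply Lemma~\ref{lem:slln} with $w(k)=\Phi_i(k)$ and $r_u=\max(1,|u|)$. Its condition (i) holds, with $M$ depending on $i$, by Lemmas~\ref{lem:influence}(a) and~\ref{lem:flow}. An entry $w_u(k)$ can reach $1/n$ only if $r_u\le Mn$. Hence, by the Length Lemma,
\[\ell(n)\le\sum_{u:\,r_u\le Mn}\ell_u(1/n)\le Cn^3N(Mn),\]
which gives condition (ii). So $x_i(k)\to\mu$ almost surely.
\end{proof}

To evaluate the criterion, we use the theorem of Baum and Katz~\cite{BK}: for integrable $\xi$ and $q\ge1$,
\begin{equation}\label{eq:BK}
\sum_nn^{q-2}P_n(\e)<\infty\ \mbox{ for every }\e>0\quad\Longleftrightarrow\quad\EXP{|\xi|^q}<\infty.
\end{equation}

\begin{corollary}\label{cor:sharp}
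\begin{enumerate}[(a)]
\item Let $\xi$ be nonconstant with $\EXP{e^{\lambda|\xi|}}<\infty$ for some $\lambda>0$. All reversible chains on $G$ are infinite flow stable if and only if $\frac1n\log|B(o,n)|\to0$.
\item Let $G=\Z^d$ with $d\ge2$. All reversible chains on $G$ are infinite flow stable if and only if $\EXP{|\xi|^d}<\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) By Cram\'er's theorem, for small $\e$ we have $P_n(\e)=e^{-nI(\e)+o(n)}$, where $I(\e)>0$ and $I(\e)\to0$ as $\e\to0$. So~\eqref{eq:series} holds exactly when the spheres, or equivalently the balls, grow subexponentially.

(b) The sphere of radius $n$ has order $n^{d-1}$ vertices, so~\eqref{eq:series} is the left-hand side of~\eqref{eq:BK} with $q=d$. Apply Theorem~\ref{thm:main} for sufficiency and Theorem~\ref{thm:failure} for necessity.
\end{proof}

A directed chain can carry a value around a cycle with less dilution than a reversible chain. On the lattices, this doubles the moment threshold.

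\begin{theorem}\label{thm:directed}
Let $\EXP{|\xi|^p}<\infty$ for some $p>1$, and suppose that~\eqref{eq:rseries} holds with $r_u=\max(1,\lceil|u|^{1/2}\rceil)$. Then every balanced chain on $G$ is infinite flow stable. For $G=\Z^d$ with $d\ge2$ and any integrable $\xi$, all balanced chains are infinite flow stable if and only if $\EXP{|\xi|^{2d}}<\infty$.
\end{theorem}
\begin{proof}
For the first statement, repeat the proof of Theorem~\ref{thm:main} with Lemma~\ref{lem:influence}(b) in place of Lemma~\ref{lem:influence}(a). On $\Z^d$, the number of vertices with $r_u=n$ has order $n^{2d-1}$. So sufficiency follows from~\eqref{eq:BK} with $q=2d$.

For necessity, note that each $u\ne o$ lies on a simple cycle through $o$ of length at most $2|u|+2\le4|u|$. List the vertices by increasing $|u|$, and treat their cycles in this order. For a cycle of length $L$, apply the matrix $\frac12(I+R)$ for $2L$ steps, where the permutation matrix $R$ rotates the cycle by one place. This chain is doubly stochastic, with diagonal entries at least $\frac12$. The first cycle that contains a vertex $v\ne o$ has length $L\le4|v|$, and $v$ is untouched before its turn. If $j$ rotations carry $v$ to $o$, then after $2j$ steps the weight of $\xi_v$ at $o$ is at least $\binom{2j}{j}4^{-j}\ge1/(2\sqrt j)$. Hence $I_{ov}\ge1/(4\sqrt{|v|})$.

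Suppose that this chain is infinite flow stable. Then $\sup_k|x_o(k)|<\infty$ almost surely. The same holds for the dynamics $\tilde x(k)$ with initial values $\tilde\xi_v=\xi_v-\xi_v'$, where $\{\xi'_v\}$ is an independent copy of $\{\xi_v\}$. L\'evy's inequality (\cite{LT}, Proposition~2.3) states that $\prob{\max_v\|X_v\|>t}\le2\prob{\|\sum_vX_v\|>t}$ for finitely many independent symmetric random vectors. We apply it to $X_v=(\Phi_{ov}(k)\tilde\xi_v)_{k\le T}$ with the maximum norm, and let $T\to\infty$. For large $t$, this gives
\[\prob{\sup\nolimits_vI_{ov}|\tilde\xi_v|>t}\le2\prob{\sup\nolimits_k|\tilde x_o(k)|>t}<1.\]
By independence, $\sum_{v\ne o}\mathsf{Pr}\big(|\tilde\xi_v|>4t\sqrt{|v|}\big)<\infty$. So $\tilde\xi_v$ has a finite moment of order $2d$, and therefore so does $\xi$.
\end{proof}

We turn to chains that have a common steady state only in expectation, as in the main theorem of~\cite{TN12}.

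\begin{theorem}\label{thm:random}
Suppose that $|B(o,n)|=O(n^d)$ for some $d\ge1$, and that $\EXP{|\xi|^{6d+1}}<\infty$. Then every locally random chain on $G$ is infinite flow stable.
\end{theorem}
\begin{proof}
Let $r_u=\max(1,\lceil|u|^{1/6}\rceil)$. There are $O(n^{6d})$ vertices with $r_u=n$, so~\eqref{eq:rseries} follows from~\eqref{eq:BK}.

Fix $i\in V$. For $D=\dist(i,u)\ge1$, Lemma~\ref{lem:influence}(c) gives $\prob{I_{iu}>D^{-1/6}}\le C\exp(-cD^{1/24})$, which is summable over $u$. So, almost surely, $I_{iu}\le D^{-1/6}$ for all but finitely many $u$. In particular, $I_{iu}\le M/r_u$ for all $u$ and some random finite $M$. Also, for large $n$, every $u$ with $I_{iu}\ge1/n$ lies in $B(i,n^6)$.

Apply the Length Lemma with $\delta=1/n$ and $L=n^{6d+3}$. The probability that $\ell_u(1/n)>L^3$ for some $u\in B(i,n^6)$ is $O(n^{-2})$. By the Borel--Cantelli lemma, the rows $w(k)=\Phi_i(k)$ almost surely satisfy $\ell(n)\le n^K$ for a constant $K$ and all large $n$.

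Now condition on $\cW$. If $i$ lies in an infinite component of $\Ginf$, then Lemmas~\ref{lem:flow} and~\ref{lem:slln} give $x_i(k)\to\mu$ almost surely. Finite components are covered by Lemma~\ref{lem:finite}.
\end{proof}

The assumption of local randomness has no counterpart in the finite theory. The following example shows that it cannot simply be dropped.

\begin{example}
Take the half-line $0,1,2,\ldots$ with $o=0$. For each power of two $n$, join vertex $n$ by one edge to a new clique $K_n$ with $n$ vertices. This graph has linear growth. At stage $n$, a uniformly chosen $v\in K_n$ broadcasts, and all other members of $K_n$ move halfway to its value. Then deterministic gossip on $K_n\cup\{0,\ldots,n\}$ nearly averages this set. The chain is admissible, since its expected matrices are symmetric. Exact averaging would give $\xi_v$ the weight $(n+1)/(4n+2)>\frac14$ at $o$, so we can arrange that this weight is at least $\frac15$. Before the stage it was zero. Hence, for nonconstant $\xi$, the values $x_o(k)$ do not even converge in probability.
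\end{example}

\section{Applications}\label{sec:applications}
We first apply the results to specific protocols. We then give a consequence for large finite networks.

\subsection{Gossip, Broadcast and Link Failures}
Theorem~\ref{thm:main} covers the time-varying gossip model of~\cite{TN12} with arbitrary activation probabilities. It also covers gossip in continuous time, on graphs of bounded degree, with Poisson clocks whose bounded rates depend arbitrarily on the edge and on time. Indeed, each activation almost surely depends on finitely many earlier ones, so the activations can be listed in one sequence that preserves their order at every vertex. For example, on $\Z^2$ a finite variance suffices for all of these models.

Now let $G$ have bounded degree, and let $G$ and $\xi$ satisfy the assumptions of Theorem~\ref{thm:random}. In \emph{broadcast gossip}~\cite{Aysal,TN12}, a finite subgraph $G(k)$ of $G$ is prescribed at time $k$. One of its vertices is chosen uniformly and independently of the past. The neighbors of this vertex in $G(k)$ move a prescribed fraction $\alpha(k)\le1-\g$ of the way to its value. The expected matrices are symmetric, and only boundedly many rows differ from those of $I$. So the chain is locally random, and it is infinite flow stable for every sequence $\{G(k)\}$.

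In the \emph{uniform link-failure model} of~\cite{TN12}, each off-diagonal entry of $W(k)$ is independently moved to the diagonal with probability $p_k$. As observed there, the expected matrix becomes $p_kI+(1-p_k)\EXP{W(k)}$, so the steady state is preserved. The diagonal entries do not decrease, and the cells of Definition~\ref{def:local} stay independent. Hence uniform link failures turn any balanced or locally random chain into a locally random chain. The resulting chain is infinite flow stable for every sequence $\{p_k\}$.

\subsection{An Error Bound That Is Uniform in Time and Network Size}
The estimates of Section~\ref{sec:sets} do not use that $G$ is infinite. They yield an error bound that holds simultaneously at all times, with no dependence on the number of agents or of steps.

\begin{corollary}
Consider a reversible chain on a finite or infinite graph, and let $|\xi-\mu|\le1$. Fix an agent $i$, and let $\delta_k=\|\Phi_i(k)\|_\infty$. For every $\rho\in(0,1)$, with probability at least $1-\rho$,
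\[|x_i(k)-\mu|\le C\sqrt{\delta_k\log\frac{2\,|B(i,C/\delta_k)|}{\rho\,\delta_k}}\qquad\mbox{for all }k\ge0.\]
\end{corollary}
\begin{proof}
For $n=1,2,4,\ldots$, cover the times with $\frac1{2n}<\delta_k\le\frac1n$ by runs as in the proof of Lemma~\ref{lem:slln}, now with $\eta=\frac1{4n}$. At most one run is infinite. By Lemmas~\ref{lem:length} and~\ref{lem:influence}(a), there are at most $m_n=Cn^4|B(i,Cn)|$ runs. Within a run, $x_i$ moves by at most $\frac1{4n}$. At the start of a run, Hoeffding's inequality gives $\prob{|x_i-\mu|>t}\le2e^{-nt^2/2}$. Take $t^2=\frac2n\log(4nm_n/\rho)$. The total probability of failure is at most $\sum_n\rho/(2n)=\rho$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have characterized the infinite networks and initial laws for which the infinite flow theorem holds under every reversible schedule, and we have identified the ergodicity classes. We have also found the exact moment threshold for directed balanced chains on $\Z^d$, and proved stability of locally random chains on networks of polynomial growth. All the convergence results rest on the Length Lemma.

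Some questions remain open. We do not know whether Theorem~\ref{thm:main} holds with only a finite mean. The exponent $6d+1$ in Theorem~\ref{thm:random} is not claimed to be optimal. We have assumed a uniform lower bound on the diagonal entries, which is stronger than the weak feedback property of~\cite{TN12}. Finally, the schedule must be independent of the initial values, so bounded-confidence models are not covered.

\end{document}
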